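\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ls}{L^2_\sigma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of uniqueness for the 2-D Euler equations\\ on domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lacave, Miot and Wang on uniqueness for the
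Euler equations with bounded vorticity in planar domains with acute or right corners.
By gluing local harmonic approximations of the stream function, we write the velocity as
a geometrically convergent series of tangent fields with a common Lipschitz bound. The
energy method then applies term by term. No Green function, singular integral or flow
is needed.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded domain filled with an incompressible inviscid fluid.
The velocity $u$ and the pressure $p$ obey the Euler equations
\begin{equation}\label{E}
\pa_t u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,
\end{equation}
together with the initial and boundary conditions
\begin{equation}\label{E2}
u(0,\cdot)=u_0,\qquad u\cdot n=0\ \text{ on }\pa\Om .
\end{equation}
The vorticity $\omega=\curl u=\pa_1u_2-\pa_2u_1$ is carried by the fluid, so it is
natural to look for solutions with $\omega$ bounded. When $\pa\Om$ is smooth, Yudovich
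\cite{Y} showed that this problem is globally well posed. For singular boundaries,
existence is known in great generality \cite{T,GL}, but uniqueness is not. It was proved
by Bardos, Di Plinio and Temam \cite{BDT} for corners of angle $\pi/m$, with $m\ge2$ an
integer, then by Lacave, Miot and Wang \cite{LMW} and by Di Plinio and Temam \cite{DT}
for all angles up to $\pi/2$. Results for obtuse corners require further assumptions on
the vorticity (see e.g.\ \cite{L,LZ}). Agrawal and Nahmod \cite{AN} treat a class of rough
domains without corners, and Choi \cite{C} treats infinite acute sectors.

{\it The aim of this note is to give a short proof of the main theorem of \cite{LMW},
which concerns the following domains:}
\begin{description}
\item[(H)] $\Om$ is bounded and simply connected. Its boundary is of class $C^{2,\alpha}$,
for some $\alpha\in(0,1)$, away from finitely many points $x_1,\dots,x_N$. Near $x_k$,
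$\Om$ coincides with a sector of vertex $x_k$ and angle $\theta_k\in(0,\pi/2]$.
\end{description}

Let $\Ls$ be the closure in $L^2(\Om)^2$ of the smooth, compactly supported,
divergence-free fields. As usual, the conditions $\dv u=0$ and $u\cdot n=0$ are
understood as $u\in\Ls$. A global weak solution of \eqref{E}--\eqref{E2} is a field
$u\in L^\infty(\R_+;\Ls)$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Om\big(u\cdot\pa_t\varphi+(u\otimes u):\nabla\varphi\big)
=-\int_\Om u_0\cdot\varphi(0,\cdot)
\end{equation}
for every divergence-free $\varphi\in C_c^\infty([0,\infty)\times\Om)^2$.

\begin{theorem}[{\cite[Theorem 1.1]{LMW}}]\label{thm:main}
Let $\Om$ satisfy {\rm(H)}, and let $u_0\in\Ls$ with $\curl u_0\in L^\infty(\Om)$. Then
\eqref{E}--\eqref{E2} has exactly one global weak solution with
\[
u\in L^\infty(\R_+;L^2(\Om)),\qquad \curl u\in L^\infty(\R_+\times\Om).
\]
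\end{theorem}

G\'erard-Varet and Lacave \cite[Theorem 1]{GL} proved that, for such data, a solution in
this class exists on every bounded simply connected open set. Like \cite{LMW}, we take
existence from there, so the point to be proved is uniqueness.

\medskip

Let us recall how the two earlier proofs go. The one in \cite{LMW} is Lagrangian. It sends
$\Om$ to the disk by a Riemann map and shows, through a case-by-case study of the
Biot--Savart integral, that the push-forward of $u$ is log-Lipschitz. Grisvard's
$W^{2,p}$ theory and the DiPerna--Lions theory are then used to show that the vorticity
follows the flow, and two flows are compared. The proof in \cite{DT} follows Yudovich's
energy method, for which it establishes
\begin{equation}\label{CZ}
\|\nabla u\|_{L^p}\le Cp\,\|\omega\|_{L^p},\qquad 2\le p<\infty .
\end{equation}
This rests on Grisvard's theorem, on Kondratiev's weighted estimates and on sharp
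weighted bounds for singular integrals, with a separate argument for right angles.

\medskip

Our proof looks at the corners only through \emph{harmonic} functions. A harmonic function
vanishing on the sides of a corner is a smooth function of $z^{\pi/\theta_k}$, so its second
derivatives are bounded when $\theta_k\le\pi/2$. By the maximum principle, the stream
function is within $O(r^2)$ of a harmonic function on every disk of radius $r$. Gluing
these approximations and comparing the scales $r$ and $2r$, we obtain
\[
u=\sum_{j\ge1}v_j,\qquad |v_j|\le C2^{-j}\|\omega\|_{L^\infty},\qquad
|\nabla v_j|\le C\|\omega\|_{L^\infty},
\]
with each $v_j$ tangent to the boundary. In the derivative of the energy $E$ of the
difference of two solutions, $v_j$ contributes $O(\min(E,2^{-j}))$, and uniqueness
follows. Apart from basic facts on stream functions and on the Dirichlet problem, the only
outside tool is the Schauder estimate for harmonic functions on the smooth part of the
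boundary. For a polygon, Schwarz reflection can replace even that.

The ingredients have been used before. Comparison with harmonic functions on dyadic
balls is a classical device of regularity theory, and we follow the version of
X.-J.~Wang \cite{W}. The map $z^{\pi/\theta_k}$ appears in \cite{LMW,DT}, and reflection
in \cite{BDT}. The series above imitates the Littlewood--Paley decomposition used in the
whole plane (see \cite{Ch}). The energy method is due to Yudovich. Running it with Lipschitz
approximations of the velocity, instead of \eqref{CZ}, is an idea found for instance in
Rosenzweig's work on point vortices \cite{R}. What we add is the construction of the
series in a domain with corners, and the short route to Theorem \ref{thm:main} that it
provides. We do not recover the further results of \cite{DT}, namely \eqref{CZ} itself,
$C^{1,1}$ sides and unbounded vorticities.

\medskip

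Section \ref{sec:2} contains the two facts on harmonic functions that we need. The
decomposition of the velocity is stated in Section \ref{sec:3} and applied to Theorem
\ref{thm:main} in Section \ref{sec:4}. Its proof, which uses Section \ref{sec:2} only, is
given in Section \ref{sec:5}.

\medskip

\textbf{Notations.} Constants $C$ depend only on $\Om$, and $L$ is the diameter of $\Om$.
We write $B(x,r)$ for an open disk, $(a_1,a_2)^\perp=(-a_2,a_1)$ and
$\nabla^\perp=(-\pa_2,\pa_1)$. A continuous field on $\overline\Om$ is \emph{tangent} if
its normal component vanishes on $\pa\Om\setminus\{x_1,\dots,x_N\}$. From now on $\Om$
satisfies (H); in particular it is a Lipschitz domain.

\section{Harmonic Functions and Stream Function}\label{sec:2}

\subsection{Harmonic functions near the boundary}

For a disk $B$, let $\Hc(B)$ be the space of bounded continuous functions on
$\overline\Om\cap B$ which are harmonic in $\Om\cap B$ and vanish on $\pa\Om\cap B$.

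We use the local Schauder estimate in the following standard form (flatten the graph and
apply \cite[Lemmas 6.4 and 6.18]{GT}).
\begin{description}
\item[(S)] Let $G=\{y\in\R^2: y_2>\gamma(y_1)\}$ with $\|\gamma'\|_{C^{1,\alpha}(\R)}\le A$,
and let $x\in G$. If $h$ is harmonic in $G\cap B(x,1)$, satisfies $|h|\le1$, and vanishes
continuously on $\pa G\cap B(x,1)$, then $|Dh(x)|+|D^2h(x)|$ is bounded by a constant
depending only on $A$ and $\alpha$.
\end{description}
The graph is allowed to miss the disk, in which case (S) is the interior estimate.

\begin{proposition}\label{prop:harm}
For all $x\in\Om$, $0<r\le L$ and $h\in\Hc(B(x,r))$,
\[
|D^mh(x)|\le Cr^{-m}\sup|h|,\qquad m=0,1,2 .
\]
\end{proposition}

\begin{proof}
Fix $r_0\le1$ such that each $\Om\cap B(x_k,4r_0)$ is a sector. Shrinking $r$ by a fixed
factor only changes $C$, so we may assume that $r\le r_0$. We may also assume that $|h|\le1$.

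\medskip
\textbf{Case 1:} $|x-x_k|\le r/4$ for some $k$.

Choose a complex coordinate $z$ in which $x_k=0$ and the sector is $0<\arg z<\theta_k$, and
set $\beta=\pi/\theta_k\ge2$. The function $\Phi(z)=(2z/r)^\beta$ maps $\Om\cap B(0,r/2)$,
which lies in $B(x,r)$, conformally onto the upper half of the unit disk. It sends the two
sides onto the diameter. By odd reflection, $h=g\circ\Phi$ with $g$ harmonic in the whole
unit disk and $|g|\le1$. As $|\Phi(x)|\le1/4$, the first and second derivatives of $g$ at
$\Phi(x)$ are bounded by an absolute constant. Moreover, since $\beta\ge2$,
\begin{equation}\label{angle}
|\Phi^{(m)}(x)|\le Cr^{-m}|2x/r|^{\beta-m}\le Cr^{-m},\qquad m=1,2 .
\end{equation}
The chain rule gives the result.

\medskip
\textbf{Case 2:} $|x-x_k|>r/4$ for every $k$.

There are $c\in(0,1/4)$ and $A$, depending only on $\Om$, such that inside $B(x,cr)$ the
domain coincides, up to a rigid motion, with a set $G$ as in (S). If $x$ is at distance at
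least $2r_0$ from all the corners, this follows by compactness. If $|x-x_k|<2r_0$, the line
carrying the farther side of the sector is at distance at least $(r/4)\sin(\theta_k/2)$
from $x$, so for small $c$ we can take a half-plane for $G$. Now dilate by the factor
$1/(cr)\ge1$, which does not increase $\|\gamma'\|_{C^{1,\alpha}}$, and apply (S).
\end{proof}

\begin{remark}
The threshold $\pi/2$ matters only in \eqref{angle}. For $\pi/2<\theta_k<\pi$, the
proposition fails for $h=\operatorname{Im}z^{\beta}$.
\end{remark}

\subsection{Harmonic approximation of the stream function}

Let $u\in\Ls$ with $\omega=\curl u\in L^\infty(\Om)$. Since $\Om$ is Lipschitz and simply
connected, $u$ has a stream function \cite[Chapter I, \S\S2--3]{GR}:
\[
u=\nabla^\perp\psi,\qquad \psi\in H^1_0(\Om),\qquad \Delta\psi=\omega .
\]
There is an exterior tangent disk at every point of $\pa\Om$. Hence $\psi$ is continuous on
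$\overline\Om$ and vanishes on $\pa\Om$ \cite[\S8.10]{GT}. The intersection of $\Om$ with
a disk $B$ has the same exterior disk property, so the classical Dirichlet problem is
solvable there \cite[\S2.8]{GT}. Let $h_B$ be the harmonic function in $\Om\cap B$ which
equals $\psi$ on $\pa(\Om\cap B)$. Then $h_B\in\Hc(B)$, and $h_B=0$ if $\Om\subset B$.

\begin{lemma}\label{lem:max}
If $B$ has radius $2r$, then $|\psi-h_B|\le r^2\|\omega\|_{L^\infty}$ in $\Om\cap B$.
\end{lemma}

\begin{proof}
Let $x_B$ be the center of $B$ and $q(x)=\|\omega\|_{L^\infty}(r^2-|x-x_B|^2/4)$. The
continuous functions $q\pm(\psi-h_B)$ are superharmonic in $\Om\cap B$ and nonnegative on
its boundary. They are therefore nonnegative.
\end{proof}

\section{Dyadic decomposition and log-Lipschitz regularity}\label{sec:3}

The next statement replaces \eqref{CZ}. It is proved in Section \ref{sec:5}.

\begin{proposition}\label{prop:dec}
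Let $u\in\Ls$ with $\omega=\curl u\in L^\infty(\Om)$. Then $u=\sum_{j\ge1}v_j$, where the
$v_j$ are divergence-free, tangent, Lipschitz fields on $\overline\Om$ with
\begin{equation}\label{dec}
\|v_j\|_{L^\infty}\le C2^{-j}\|\omega\|_{L^\infty},\qquad
\|\nabla v_j\|_{L^\infty}\le C\|\omega\|_{L^\infty}.
\end{equation}
\end{proposition}

The series converges uniformly, so that
\begin{equation}\label{cont}
u\text{ is continuous on }\overline\Om\text{ and tangent},\qquad
\|u\|_{L^\infty}\le C\|\omega\|_{L^\infty}.
\end{equation}

\begin{remark}
Summing $|v_j(x)-v_j(y)|\le C\|\omega\|_{L^\infty}\min(|x-y|,2^{-j})$ over $j$ shows that
$u$ itself is log-Lipschitz on $\overline\Om$. This was left open in \cite{LMW} and was
deduced from \eqref{CZ} in \cite{DT}. We shall not need it.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:4}

\subsection{An integration by parts}

\begin{lemma}\label{lem:ibp}
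Let $w\in\Ls$ with $\zeta=\curl w\in L^\infty(\Om)$. Then
\begin{equation}\label{id}
\dv(w\otimes w)-\tfrac12\nabla|w|^2=\zeta\,w^\perp\quad\text{in }\mathcal D'(\Om),
\end{equation}
and for every divergence-free, tangent, Lipschitz field $v$ on $\overline\Om$,
\begin{equation}\label{ibp}
\int_\Om\zeta\,w^\perp\cdot v=-\int_\Om(w\otimes w):\nabla v .
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{id} is a direct computation for smooth divergence-free fields. It passes
to $w$ by mollification, since $w$ and $\zeta$ belong to $L^2$.

Let $d=\dist(\cdot,\pa\Om)$ and $\eta_\varepsilon=\min(1,(d/\varepsilon-1)_+)$. Testing
\eqref{id} against $\eta_\varepsilon v$, which is Lipschitz with compact support, gives
\[
\int_\Om\eta_\varepsilon\big(\zeta\,w^\perp\cdot v+(w\otimes w):\nabla v\big)
=-\frac1\varepsilon\int_{\{\varepsilon<d<2\varepsilon\}}F\cdot\nabla d,
\qquad F=(w\cdot v)\,w-\tfrac12|w|^2v .
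\]
By \eqref{cont}, $F$ is continuous on $\overline\Om$ and tangent. For a.e.\ $x$ we have
$\nabla d(x)=-n(x')$, where $x'$ is the boundary point nearest to $x$ (it is never a
corner). Hence $|F(x)\cdot\nabla d(x)|\le|F(x)-F(x')|$, which tends to $0$ uniformly as
$d(x)\to0$. The layer $\{d<2\varepsilon\}$ has area $O(\varepsilon)$, so \eqref{ibp} follows
as $\varepsilon\to0$.
\end{proof}

\subsection{Uniqueness by the energy method}

Let $u$ and $\tilde u$ be two solutions with initial datum $u_0$, whose vorticities
$\omega$ and $\tilde\omega$ are bounded by $M$. Let $P$ be the orthogonal projection onto
$\Ls$. By \eqref{id} and the density of the test fields in $\Ls$, the weak formulation
\eqref{weak} gives
\[
u(t)=u_0-\int_0^tP(\omega u^\perp)(s)\,ds
\]
after modification on a null set of times, and likewise for $\tilde u$. The integrands are
bounded in $L^2$, so $u$ and $\tilde u$ are Lipschitz in time with values in $\Ls$.

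Set $w=u-\tilde u$, $\zeta=\omega-\tilde\omega$ and $E(t)=\|w(t)\|_{L^2}^2$. Then $E$ is
Lipschitz and $E(0)=0$. Since
$\omega u^\perp-\tilde\omega\tilde u^\perp=\zeta u^\perp+\tilde\omega w^\perp$ and
$w^\perp\cdot w=0$, we have for a.e.\ $t$
\[
E'(t)=-2\int_\Om\zeta\,u^\perp\cdot w=2\int_\Om\zeta\,w^\perp\cdot u
=2\sum_{j\ge1}\int_\Om\zeta\,w^\perp\cdot v_j ,
\]
where $u(t)=\sum v_j$ is the decomposition of Proposition \ref{prop:dec}. The $j$-th
integral is at most $CME(t)$, by \eqref{ibp} and the second bound in \eqref{dec}. It is also
at most $CM^32^{-j}$, by \eqref{cont} and the first bound in \eqref{dec}. Using the former
estimate for $j\le J$ and the latter for $j>J$, we obtain
\[
E'\le KJ\,(E+2^{-J})\quad\text{a.e., for every integer }J\ge1,
\]
with $K>0$ depending only on $\Om$ and $M$. If $E(t_0)=0$, Gronwall's lemma yields
\[
E(t)\le\big(e^{K(t-t_0)}/2\big)^J,\qquad t\ge t_0 .
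\]
Letting $J\to\infty$, we find that $E=0$ on $[t_0,t_0+1/(2K)]$, because $e^{1/2}<2$.
Starting from $t_0=0$ and iterating gives $u=\tilde u$ on $\R_+$. \qed

\section{Proof of Proposition \ref{prop:dec}}\label{sec:5}

By homogeneity we may assume that $\|\omega\|_{L^\infty}\le1$. The open unit disks centered
on $\Z^2$ cover the plane, so we can fix a nonnegative $\chi\in C_c^\infty(B(0,1))$ with
$\sum_{a\in\Z^2}\chi(\cdot-a)=1$. For $r>0$ and $a\in\Z^2$, set
\[
\chi_{r,a}(x)=\chi(x/r-a),\qquad h_{r,a}=h_{B(ra,2r)},\qquad
\psi_r=\sum_a\chi_{r,a}\,h_{r,a},
\]
where the sum runs over those $a$ for which $\supp\chi_{r,a}$ meets $\overline\Om$. The
function $\psi_r$ is smooth in $\Om$, continuous on $\overline\Om$ and zero on $\pa\Om$.
Note that
\begin{equation}\label{incl}
B(x,r)\subset B(ra,2r)\quad\text{whenever }x\in\supp\chi_{r,a}.
\end{equation}

\medskip
\noindent\textbf{First step:} the extreme scales.

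By Lemma \ref{lem:max}, $|\psi-\psi_r|\le r^2$, so $\psi_r\to\psi$ uniformly as $r\to0$. On
the other hand $\psi_L=0$. Indeed, if $x\in\Om\cap\supp\chi_{L,a}$, then
$\Om\subset B(x,L)\subset B(La,2L)$, and so $h_{L,a}=0$.

\medskip
\noindent\textbf{Second step:} two consecutive scales.

Let $r\le L$. As both families of cut-off functions sum to $1$,
\[
\psi_r-\psi_{2r}=\sum_{a,b}\chi_{r,a}\,\chi_{2r,b}\,(h_{r,a}-h_{2r,b}).
\]
Fix $x\in\Om$. There are at most $16$ pairs $(a,b)$ such that $x$ lies in the supports of
both $\chi_{r,a}$ and $\chi_{2r,b}$. For each of them, \eqref{incl} shows that
$g=h_{r,a}-h_{2r,b}$ belongs to $\Hc(B(x,r))$, and Lemma \ref{lem:max} shows that
$|g|\le r^2+4r^2$ there. Proposition \ref{prop:harm} gives $|D^mg(x)|\le Cr^{2-m}$ for
$m\le2$. Since $|D^m(\chi_{r,a}\chi_{2r,b})|\le Cr^{-m}$, the Leibniz rule yields
\begin{equation}\label{block}
|D^m(\psi_r-\psi_{2r})|\le Cr^{2-m}\quad\text{in }\Om,\qquad m=0,1,2 .
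\end{equation}

\medskip
\noindent\textbf{Third step:} summation.

For $j\ge1$, set
\[
r_j=2^{-j}L,\qquad \phi_j=\psi_{r_j}-\psi_{2r_j},\qquad v_j=\nabla^\perp\phi_j .
\]
The field $v_j$ is divergence free, and \eqref{block} gives \eqref{dec}. As $\Om$ is a
Lipschitz domain, $v_j$ extends to a Lipschitz field on $\overline\Om$. It is tangent
because $\phi_j=0$ on $\pa\Om$. Finally, the series $\sum_j\phi_j$ telescopes to $\psi$ by
the first step, and therefore $\sum_jv_j=\nabla^\perp\psi=u$. \qed

\end{document}
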